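\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\newcommand{\row}{\mathrm{Row}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tors}{\mathrm{torsion}}
\newcommand{\bock}{\mathfrak{b}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
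\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title[Integral representations on real toric spaces]{Integral representations of finite groups on real toric spaces, and Weyl chambers of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the integral cohomology ring of a nonsingular real toric space over a Cohen--Macaulay complex, together with the action of a finite group of symmetries.
This lifts a theorem of Cho, Choi and Kaji from $\Q$ to $\Z$ and proves a conjecture of Fan.
For the real toric variety associated to the Weyl chambers of any type, we express the Weyl group representation on the homology as a direct sum of induced Solomon representations.
We also show that its torsion is killed by $2$ and that the rest of its homology is generated by tori, and we determine its integral cohomology ring.
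\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A simplicial complex $K$ and a matrix $\Lambda$ over $\Z_2$ determine a real toric space $M$. The real loci of simplicial toric varieties are the basic examples.
Cho, Choi and Kaji \cite[Theorem~2.1]{CCK} proved that, for a finite group $G$ of symmetries of $(K,\Lambda)$, there is an isomorphism of $\Q G$-modules
\begin{equation}\label{eq:CCK}
H_*(M;\Q)\cong\bigoplus_{S\in\row(\Lambda)}\widetilde H_{*-1}(K_S;\Q),
\end{equation}
where $K_S$ is the full subcomplex on $S$.
Their main application concerns the real toric variety $X^\R_R$ associated to the Weyl chambers of type $R$, for which they evaluated the right hand side when $R=A_n$ or $B_n$.
We extend both results, the first to integral coefficients and cup products, and the second to every root system.

Leaving the group aside, the following is known.
Choi and Park \cite{CP} found the cohomology ring of $M$ with $2$ inverted, and Franz \cite{Franz} gave a differential graded model over any ring.
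Cai and Choi \cite{CC} computed the integral cohomology groups when $K$ is shellable and $\Lambda$ is nonsingular of rank $\dim K+1$.
Fan \cite{Fan} determined the integral ring when $K$ is instead a PL sphere, and conjectured that his description holds whenever $K$ is Cohen--Macaulay over $\Z_2$.
In Section~\ref{sec:general} we prove this conjecture in equivariant form (Theorem~\ref{thm:general}).
In particular, for these spaces \eqref{eq:CCK} holds over $\Z G$ once the left hand side is divided by the elements killed by $2$.
All small covers and all smooth compact real toric varieties are covered.
The new ingredient is an algebraic lemma on regular sequences, which needs neither a shelling nor a PL structure.

In Section~\ref{sec:Weyl} we turn to $X^\R_R$.
Its Betti numbers were found type by type in \cite{Henderson,CPP,CKP,CCK,CYY}, by computer for $F_4$, $E_6$, $E_7$ and $E_8$, and its equivariant Euler characteristic was found in \cite{HL}.
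To our knowledge, the representations in each degree had been determined only in types $A$ and $B$ \cite{Henderson,CCK}.
Theorem~\ref{thm:Weyl} gives one formula for all types, with no cancellation, as a sum of Solomon representations induced from reflection subgroups.
The terms are read off from the extended Dynkin diagram.
We deduce the integral homology for $E_7$ and $E_8$ by hand, and tableau rules for types $C$ and $D$.

In Section~\ref{sec:ring} we determine the ring $H^*(X^\R_R;\Z)$ with its Weyl group action, again in all types (Theorem~\ref{thm:ring}).
Modulo torsion, it is a ring of functions on the cubical faces of the permutohedron.
Explicit descriptions were previously available over $\Q$ in types $A$ and $B$, by Choi and Yoon \cite{CY} and by Yoon \cite{Yoon}.

Coefficients are in $\Z$ unless they are displayed.
For an abelian group $A$ we put $A[2]=\{a\in A\mid 2a=0\}$ and $\overline A=A/A[2]$.

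\section{Finite group action on the integral cohomology}\label{sec:general}
We first recall the spaces and their cochains.
Let $K$ be a simplicial complex on $[m]$, let $D^1=[-1,1]$, and let
\[
\RZ_K=(D^1,S^0)^K=\{t\in (D^1)^m\mid \{i\mid t_i\neq\pm1\}\in K\}.
\]
The group $\Z_2^m$ acts on it by changing signs.
For an $n\times m$ matrix $\Lambda$ over $\Z_2$, the \emph{real toric space} is $M=\RZ_K/\ker\Lambda$.
We regard elements of $\Z_2^m$ as subsets of $[m]$.
The character $\chi_S(g)=(-1)^{|g\cap S|}$ is trivial on $\ker\Lambda$ exactly when $S$ belongs to the row space $\row(\Lambda)$.
Let $G\subset\mathrm{Aut}(K)$ be a subgroup preserving $\ker\Lambda$. It acts on $M$ by permuting the coordinates.

Let $y,z\in C^*(D^1)$ be the cellular cochains given by $y(\pm1)=\pm1$ and $dy=2z$. Both change sign under the reflection of $D^1$.
The complex $C^*(\RZ_K)$ is the quotient of $C^*(D^1)^{\otimes m}$ by the tensors whose factors of positive degree do not form a face of $K$.
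We write $y_i,z_i$ for $y,z$ in the $i$th factor, and $y_\tau,z_\sigma$ for their products over a set $\tau$ and over an oriented simplex $\sigma$.
Put
\[
\cC^*=\bigoplus_{S\in\row(\Lambda)}\widetilde C^{*-1}(K_S),\qquad
\iota\colon \cC^*\to C^*(\RZ_K)^{\ker\Lambda},\quad \sigma^*_S\mapsto z_\sigma y_{S\setminus\sigma},
\]
where $\sigma_S^*$ is the cochain dual to $\sigma\in K_S$.
The map $\iota$ is $G$-equivariant, and $d\iota=2\iota\delta$ for the simplicial coboundary $\delta$.
Over $\Z[\frac12]$ the elements $1,y,z$ form a basis of $C^*(D^1)$, and $z_\sigma y_{S\setminus\sigma}$ transforms by $\chi_S$.
Hence $\iota\otimes\Z[\frac12]$ is bijective. By transfer, this gives \eqref{eq:CCK} for all $K$ and $\Lambda$.

For the rest of the section we assume:
\begin{itemize}
\item[(CM)] $K$ is Cohen--Macaulay over $\Z_2$ of dimension $n-1$, and $\Lambda$ is \emph{nonsingular}, that is, the columns indexed by any face of $K$ are linearly independent.
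\end{itemize}
Then $\ker\Lambda$ acts freely, and the target of $\iota$ is $C^*(M)$.
In the face ring $\Z_2[K]$, put $\theta_S=\sum_{i\in S}x_i$, and let $\theta_1,\dots,\theta_n$ be the forms given by the rows of $\Lambda$.
They are a system of parameters, hence a regular sequence, and the quotient by the ideal $\Theta$ they generate is spanned by the monomials $x_\sigma$, $\sigma\in K$ \cite[Lemma~III.2.4]{Stanley}.
By \cite[Theorem~5.12]{DJ},
\begin{equation}\label{eq:DJ}
H^*(M;\Z_2)=\Z_2[K]/\Theta,
\end{equation}
where $x_i$ classifies the double cover given by the $i$th coordinate of $\ker\Lambda$.
We thus have an equivariant surjection
\[
\varphi\colon\cC^*\to H^*(M;\Z_2),\qquad \sigma_S^*\mapsto x_\sigma .
\]
Let $\bock\colon H^*(M;\Z_2)\to H^{*+1}(M)$ be the Bockstein map.

For cochains $c_1$ on $K_{S_1}$ and $c_2$ on $K_{S_2}$, define
\[
c_1*c_2=\sum c_1(\sigma)c_2(\tau)\,(\sigma\tau)^*_{S_1+S_2},\qquad
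e(c_1,c_2)=\sum c_1(\sigma)c_2(\tau)\,x_\sigma x_{\tau\setminus k}\in\Z_2[K]/\Theta .
\]
The first sum is over the pairs $\sigma\in K_{S_1}$, $\tau\in K_{S_2}$ for which $(\sigma\cup\tau)\cap S_1\cap S_2$ is empty. Here $\sigma\tau$ is the concatenation, and the term is zero if this is not a face.
The second sum is over the pairs for which that set is nonempty and its least element $k$ lies in $\sigma\cap\tau$.

\begin{thm}\label{thm:general}
Assume (CM).
\begin{enumerate}
\item The map $\iota$ and its transpose $\pi$ induce isomorphisms of $\Z G$-modules
\[
\bigoplus_{S\in\row(\Lambda)}\widetilde H^{*-1}(K_S)\cong\overline{H^*(M)},\qquad
\overline{H_*(M)}\cong\bigoplus_{S\in\row(\Lambda)}\widetilde H_{*-1}(K_S).
\]
\item The map $\iota$ induces an isomorphism of $\Z G$-modules $\ker\delta/\delta(\ker\varphi)\cong H^*(M)$.
\item For cocycles $c_1$ on $K_{S_1}$ and $c_2$ on $K_{S_2}$, where $S_1,S_2\in\row(\Lambda)$, we have
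\[
[\iota c_1]\smile[\iota c_2]=[\iota(c_1*c_2)]+\bock\, e(c_1,c_2).
\]
In particular, the first isomorphism in (1) takes $*$ to the cup product.
\end{enumerate}
\end{thm}

The map $\iota$, the term $e(c_1,c_2)$ and the cochain algebra used below are taken from Fan \cite{Fan}, up to notation.
With $G$ trivial, the theorem is the conjecture that closes \cite[\S2]{Fan}.

We need two lemmas.
Let $\Sq^1$ be the derivation of $\Z_2[K]$ with $\Sq^1x_i=x_i^2$, and put $d_S(a)=\Sq^1a+\theta_Sa$.
Since $\Sq^1\theta=\theta^2$ for every linear form $\theta$, we have $d_S^2=0$, and $d_S$ preserves every ideal generated by linear forms.

\begin{lem}\label{lem:regular}
The sum of the quotient maps
\[
\bigoplus_{S\in\row(\Lambda)}(\Z_2[K],d_S)\longrightarrow(\Z_2[K]/\Theta,\Sq^1)
\]
is a quasi-isomorphism.
\end{lem}
\begin{proof}
Put $A_j=\Z_2[K]/(\theta_1,\dots,\theta_j)$, and consider the surjective chain map
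\begin{equation}\label{eq:step}
(A_{j-1},d_S)\oplus(A_{j-1},d_S+\theta_j)\to(A_j,d_S),\qquad (a,b)\mapsto a+b .
\end{equation}
Its kernel consists of the pairs $(a,a+\theta_jc)$.
As $d(c,c)=(d_Sc,d_Sc+\theta_jc)$, every element of the kernel has the form $(a',a')+d(c,c)$.
If it is a cocycle, then $d(a',a')=0$, so $\theta_ja'=0$, and $a'=0$ by regularity.
Thus the kernel is acyclic and \eqref{eq:step} is a quasi-isomorphism.
Now sum \eqref{eq:step} over all $S$ in the span of the rows $j+1,\dots,n$, and compose the resulting maps for $j=1,\dots,n$.
\end{proof}

The second lemma is a standard use of the Bockstein spectral sequence.
We write $E_2(C)$ for the cohomology of $H(C\otimes\Z_2)$ with respect to the mod $2$ Bockstein.

\begin{lem}\label{lem:bockstein}
Let $f\colon C\to C'$ be a map of bounded complexes of finitely generated free abelian groups.
If $f$ induces isomorphisms on $H(-)\otimes\Z[\frac12]$ and on $E_2(-)$, then it induces an isomorphism $\overline{H(C)}\to\overline{H(C')}$.
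\end{lem}
\begin{proof}
Since $\overline H\cong 2H$, the derived Bockstein couple gives natural exact sequences
\[
0\to\overline{H^r}\otimes\Z_2\to E_2^r\to\overline{H^{r+1}}[2]\to0 .
\]
Let $f^r$ be the map on $\overline{H^r}$. By descending induction, assume that $f^{r+1}$ is bijective.
Then $f^r\otimes\Z_2$ is bijective, and the sequence for $r-1$ shows that $f^r$ is surjective on the elements killed by $2$.
A finitely generated abelian group $N$ with $N\otimes\Z[\frac12]=N\otimes\Z_2=0$ vanishes.
This applies to the cokernel of $f^r$. By the snake lemma for multiplication by $2$, it then applies to the kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Realize $S^\infty$ as the simplicial set of all finite sequences of signs, with vertex set $S^0$, and let $\Gamma$ be its algebra of normalized cochains.
The map $S^\infty\to D^1$ which is the identity on $S^0$ and affine on simplices embeds $C^*(D^1)$ in $\Gamma$. There we have
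\[
y(\epsilon)=\epsilon,\qquad z(-\epsilon,\epsilon)=\epsilon,\qquad y^2=1,\qquad yz=-zy,
\]
and the elements $z^a,yz^a$ $(a\ge0)$ are linearly independent.
The induced equivariant map $(S^\infty,S^0)^K\to\RZ_K$ is a homotopy equivalence, and $\ker\Lambda$ acts freely on both sides. So it is a homotopy equivalence on the quotients.
The cellular cochains of $(S^\infty,S^0)^K$ form the quotient algebra $\Gamma_K$ of $\Gamma^{\otimes m}$ by the tensors whose factors of positive degree do not form a face.
The product of the Alexander--Whitney diagonals is equivariant, so $\Gamma_K^{\ker\Lambda}$ computes the cohomology ring of $M$ (cf.\ \cite[Theorem~2.2]{Fan}).
Modulo $2$ we have $y_i=1$, and $z_i$ represents $x_i$. Hence $\varphi(c)$ is the class of $\iota c$ modulo $2$.

Let $\cB_S\subset\Gamma_K$ be spanned by the monomials $\bigotimes_i y^{e_i}z^{a_i}$ with
\[
e_i\in\{0,1\},\qquad \{i\mid a_i>0\}\in K,\qquad \{i\mid e_i+a_i\text{ is odd}\}=S .
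\]
On $\cB_S$ we have $d=2\delta$, where $\delta$ is the derivation with $\delta(yz^a)=z^{a+1}$ and $\delta(z^a)=0$. It preserves each $e_i+a_i$.
Call $i$ \emph{excessive} if $e_i+a_i\ge2$. Then
\begin{equation}\label{eq:split}
(\cB_S,\delta)=\iota\,\widetilde C^{*-1}(K_S)\oplus\cN_S,
\end{equation}
where $\cN_S$ is spanned by the monomials with an excessive index.
Let $h$ act on such a monomial at its least excessive index, with the Koszul sign, by $z^a\mapsto yz^{a-1}$ and $yz^a\mapsto0$.
This does not change the set $\{i\mid a_i>0\}$, and $\delta h+h\delta=1$ on $\cN_S$.

(1) The substitution $y_i\mapsto1$, $z_i\mapsto x_i$ is a bijection from the monomials of $\cB_S$ to those of $\Z_2[K]$.
It identifies $(\cB_S\otimes\Z_2,\delta)$ with $(\Z_2[K],d_S)$, because both differentials multiply a monomial by $\sum_i e_ix_i$.
By \eqref{eq:split} and Lemma~\ref{lem:regular}, the map
$\varphi\colon(\cC^*\otimes\Z_2,\delta)\to(H^*(M;\Z_2),\Sq^1)$
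is a quasi-isomorphism.
This says that $\iota\colon(\cC^*,2\delta)\to C^*(M)$ is an isomorphism on $E_2$. By duality over $\Z_2$, so is $\pi$.
Lemma~\ref{lem:bockstein} applies to both maps.
Finally, the elements of $\ker\delta/2\,\mathrm{im}\,\delta$ killed by $2$ form the subgroup $\mathrm{im}\,\delta/2\,\mathrm{im}\,\delta$.
So $\overline{H(\cC^*,2\delta)}=H(\cC^*,\delta)$, and likewise for chains.

(2) For every $b\in\cC^*$ we have $[\iota\delta b]=\bock\varphi(b)$.
Since $\varphi$ is onto and the image of $\bock$ is $H^*(M)[2]$, part (1) shows that every class has the form $[\iota c]$ with $\delta c=0$.
Suppose that $[\iota c]=0$. By (1) we have $c=\delta b$ for some $b$, and $\bock\varphi(b)=0$.
Thus $\varphi(b)$ is the reduction of an integral class, so $\varphi(b)=\varphi(c')$ for a cocycle $c'$.
Then $c=\delta(b-c')\in\delta(\ker\varphi)$. The converse follows from the first formula.

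(3) Expand $\iota c_1\cdot\iota c_2\in\cB_{S_1+S_2}$.
The excessive indices of $z_\sigma y_{S_1\setminus\sigma}\cdot z_\tau y_{S_2\setminus\tau}$ are the elements of $(\sigma\cup\tau)\cap S_1\cap S_2$.
The factor at such an index is $z^2$ if the index lies in $\sigma\cap\tau$, and $\pm yz$ otherwise.
So the two components of the product in \eqref{eq:split} are $\iota(c_1*c_2)$ and a cocycle $\nu$ such that $h\nu$ represents $e(c_1,c_2)$ modulo $2$.
As $\nu=\delta h\nu=\frac12d(h\nu)$, we get $[\nu]=\bock\,e(c_1,c_2)$.
\end{proof}

\begin{ex}
The condition $\dim K=n-1$ cannot be dropped.
Let $K$ be the boundary of the octahedron, so that $\RZ_K=(S^1)^3$, and let $a,b$ be the two coordinate reflections of $S^1=\partial[-1,1]^2$.
The group generated by $(ab,a,b)$ and $(b,ab,a)$ acts freely.
The quotient is the Hantzsche--Wendt manifold, with $H_1=\Z/4\oplus\Z/4$, although no full subcomplex of $K$ has torsion in its homology.
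\end{ex}

We shall need a geometric form of $\pi$.
Let $P=\RZ_K\cap[0,1]^m$ be the orbit space, and let $P_S\subset P$ be the set where $t_i=0$ for some $i\in S$.
Moving the coordinates outside $S$ to $1$ deforms $(P,P_S)$ onto a pair whose relative cells are $[0,1]^\sigma\times\{1\}^{[m]\setminus\sigma}$, $\sigma\in K_S$. This gives a natural identification
\begin{equation}\label{eq:pair}
\widetilde H_{r-1}(K_S)=H_r(P,P_S).
\end{equation}
Take any cell structure on $P$ in which the sets $\{t_i=0\}$ are subcomplexes. The translates $g\xi$ of its cells are the cells of $M$.
For $S\in\row(\Lambda)$, the rule $g\xi\mapsto\chi_S(g)\xi$ defines a map $p_S\colon H_r(M)\to H_r(P,P_S)$, which is unchanged by subdivision.
The cube $[-1,1]^\sigma$ is the sum of the chains $(-1)^{|g|}g[0,1]^\sigma$ over $g\subset\sigma$.
It is therefore sent to $2^{|\sigma|}[0,1]^\sigma$ if $\sigma\subset S$, and to $0$ otherwise. Thus the component $\pi_S$ of $\pi$ satisfies
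\begin{equation}\label{eq:p}
p_S=2^r\pi_S\quad\text{on }H_r(M).
\end{equation}

\section{Weyl group representations in all types}\label{sec:Weyl}
We now evaluate the right hand side of Theorem~\ref{thm:general}(1) for the Weyl chambers.
The following notation is used from here on.
\begin{itemize}
\item $\Phi\subset\R^n$: a reduced irreducible root system of type $R$, with Weyl group $W$ and root lattice $Q$.
\item $\alpha_1,\dots,\alpha_n$: the simple roots, numbered as in \cite{Bourbaki}. We let $-\alpha_0$ be the highest \emph{short} root, and often write $i$ for $\alpha_i$.
\item $K$: the Coxeter complex. Its vertices are the $W$-translates of the fundamental co-weights $\omega_i$, and their classes modulo $2$ are the columns of $\Lambda$.
\item $X=X^\R_R$: the corresponding real toric variety. It satisfies (CM) and has an action of $W$.
\item $P$: the permutohedron of $W$. Its cubical subdivision identifies it equivariantly with the orbit space above, the facets being the sets $\{t_i=0\}$.
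\item $\Phi_F$ and $\sigma_F$: the roots parallel to a face $F$ of $P$, and the relatively open normal cone of $F$.
\end{itemize}
We identify $Q/2Q$ with $\row(\Lambda)$ by sending $\chi$ to the set of vertices $v$ with $(\chi,v)$ odd.

Say that $F$ \emph{carries} $\chi$ if $\chi$ is a sum of roots of $\Phi_F$ modulo $2Q$.
If $\sigma_F$ is spanned by the $w\omega_i$ with $i\notin I$, then the $w\alpha_i$ with $i\in I$ form a base of $\Phi_F$.
Hence $F$ carries $\chi$ if and only if $F\not\subset P_\chi$.
The normal cones of these faces make up the closed set
\[
Z_\chi=\{x\in\R^n\mid \chi\text{ is a sum, modulo $2Q$, of roots orthogonal to }x\}.
\]

We recall the orbits of $W$ on $Q/2Q$.
The group $W\ltimes Q$ is the affine Weyl group of $\Phi^\vee$.
Its closed alcove is a fundamental domain, and the stabilizer of a point of the alcove is generated by the reflections in the walls through that point \cite[\S4.8]{Humphreys}.
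Applying this to the points $\lambda/2$ gives the following.
\begin{itemize}
\item The dominant $\lambda\in Q$ with $(\lambda,\alpha_0^\vee)\ge-2$ form a set $\Omega$ of orbit representatives.
\item For $\lambda\in\Omega$, the stabilizer $W(\lambda)$ of $\lambda+2Q$ is the Weyl group of the root system $\Phi(\lambda)=\{\alpha\in\Phi\mid(\lambda,\alpha^\vee)\text{ is even}\}$.
\item A base $\Pi(\lambda)$ of $\Phi(\lambda)$ consists of the $\alpha_i$, $i\ge1$, orthogonal to $\lambda$, together with $\alpha_0$ if $(\lambda,\alpha_0^\vee)=-2$.
\end{itemize}
Define
\[
\cJ(\lambda)=\Big\{J\subset\Pi(\lambda)\ \Big|\ \sum_{\beta\in J}\beta\equiv\lambda\pmod{2Q}\Big\}.
\]
The next lemma shows that $Z_\lambda$ is a union of cones of the arrangement of $\Phi(\lambda)$, and identifies these cones.

\begin{lem}\label{lem:key}
Let $\lambda\in\Omega$.
\begin{enumerate}
\item If $F$ carries $\lambda$, then $\lambda\equiv\sum_{\beta\in J}\beta$ for a subset $J$ of some base of $\Phi_F$, with $J\subset\Phi(\lambda)$.
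\item Suppose that $(\beta,x)\ge0$ for all $\beta\in\Pi(\lambda)$. Then $x\in Z_\lambda$ if and only if $\Pi(\lambda)\cap x^\perp$ contains a member of $\cJ(\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Among all subsets $J$ of all bases of $\Phi_F$ whose sum is congruent to $\lambda$, choose one of least size.
Suppose that $(\lambda,\beta^\vee)$ is odd for some $\beta\in J$.
Then $s_\beta\lambda\equiv\lambda-\beta$ is congruent to the sum of $J\setminus\beta$, so $\lambda$ is congruent to the sum of $s_\beta(J\setminus\beta)$.
This is a smaller subset of another base, a contradiction.

(2) The condition is clearly sufficient.
If $x\in Z_\lambda$, then by (1) $\lambda$ is congruent to a sum of roots of $\Phi(\lambda)\cap x^\perp$.
As $x$ is dominant for $\Pi(\lambda)$, these roots are integral combinations of $\Pi(\lambda)\cap x^\perp$. Reduce the coefficients modulo $2$.
\end{proof}

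Exactly two subsets of $\{\alpha_0,\dots,\alpha_n\}$ have sum congruent to $\lambda$.
One consists of the simple roots with odd coefficient in $\lambda$. The other consists of $\alpha_0$ and the simple roots with odd coefficient in $\lambda+\alpha_0$.
Tables~\ref{tab:classical} and~\ref{tab:exceptional} list the nonzero $\lambda\in\Omega$, the nodes of $\{0,\dots,n\}$ omitted from $\Pi(\lambda)$, and those of the two subsets which avoid the omitted nodes.
For $\lambda=0$ we have $\cJ(0)=\{\emptyset\}$.
In Table~\ref{tab:classical} we put $\epsilon_k=e_1+\dots+e_k$ and
\[
O_k=\{i\}\cup\{3,5,\dots,2k-1\},\qquad O'_k=\{1-i\}\cup\{3,5,\dots,2k-1\},
\]
where $i=0$ for odd $k$ and $i=1$ for even $k$.

\begin{table}[ht]\small
\[
\begin{array}{c|l|l|l|l|l}
R&\lambda\ \ (k\ge1)&\text{omitted}&\Phi(\lambda)&J_1&J_2\\ \hline
A_n&(1^k,0^{n+1-2k},(-1)^k)&\pm k&A_{2k-1}A_{n-2k}&\{k-1,k-3,\dots,1-k\}&\\ \hline
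B_n&\epsilon_k,\ k\le n&k&B_kB_{n-k}&\{k-1,k-3,\dots\}&\\ \hline
C_n&2e_1&1&C_n&\{n\}&\\
&\epsilon_{2k},\ 2k<n&2k&D_{2k}C_{n-2k}&O_k&O'_k\cup\{n\}\\
&\epsilon_{2k},\ 2k=n&n&D_n&O_k&\\ \hline
D_n&2e_1&1&D_n&\{n-1,n\}&\\
&\epsilon_{2k},\ 2k\le n-2&2k&D_{2k}D_{n-2k}&O_k&O'_k\cup\{n-1,n\}\\
&\epsilon_{2k},\ 2k=n-1&n-1,n&D_{n-1}&O_k&\\
&\epsilon_{2k},\ 2k=n&n&D_n&O_k&\\
&\epsilon_{2k}-2e_n,\ 2k=n&n-1&D_n&(O_k\setminus\{n-1\})\cup\{n\}&
\end{array}
\]
\caption{Classical types. In type $A_n$ the nodes are read modulo $n+1$.}\label{tab:classical}
\end{table}

\begin{table}[ht]\small
\[
\begin{array}{c|l|c|l|l|l|r|r|r}
R&\lambda&\text{omitted}&\Phi(\lambda)&J_1&J_2&[W:W(\lambda)]&d_1&d_2\\ \hline
G_2&(2,1)&1&A_1A_1&\{0\}&\{2\}&3&1&2\\ \hline
F_4&(1,2,3,2)&4&A_1B_3&\{0\}&\{1,3\}&12&1&22\\
&(2,3,4,2)&1&C_4&\{2\}&&3&15&\\ \hline
E_6&(1,2,2,3,2,1)&2&A_1A_5&\{0\}&\{1,4,6\}&36&1&122\\
&(2,2,3,4,3,2)&1,6&D_5&\{3,5\}&&27&49&\\ \hline
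E_7&(2,2,3,4,3,2,1)&1&A_1D_6&\{0\}&\{3,5,7\}&63&1&1622\\
&(2,3,4,6,5,4,2)&6&A_1D_6&\{2,5\}&\{0,2,3,7\}&63&129&1952\\
&(2,3,4,6,5,4,3)&7&E_7&\{0,2,3\}&&1&28855&\\ \hline
E_8&(2,3,4,6,5,4,3,2)&8&A_1E_7&\{0\}&\{2,5,7\}&120&1&57710\\
&(4,5,7,10,8,6,4,2)&1&D_8&\{2,3\}&\{0,3,5,7\}&135&769&177280
\end{array}
\]
\caption{Exceptional types. Here $\lambda$ is written in the simple roots, and the first $\lambda$ of each type is $-\alpha_0$. The last three columns are used in \S\ref{subsec:groups}.}\label{tab:exceptional}
\end{table}

The tables show that
\begin{equation}\label{eq:two}
\cJ(\lambda)=\{J_1\},\quad\text{or}\quad \cJ(\lambda)=\{J_1,J_2\}\ \text{ with }\ |J_1|\le|J_2|\ \text{ and }\ |J_1\setminus J_2|=1 .
\end{equation}
Let $\cI_r(\lambda)$ consist of the members of $\cJ(\lambda)$ of size $r$, together with $J_1\cup J_2$ if $J_2$ exists and has size $r$.

We next review Solomon's representations.
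Let $W'$ be a Weyl group with base $\Pi$.
For $U\subset\Pi$, let $W'_U$ be the parabolic subgroup, and put $a_U=\sum_{u\in W'_U}\det(u)u$ and $A_U=\Z W'a_U$.
Then $A_I\subset A_U$ when $U\subset I$. The \emph{Solomon module} of $I\subset\Pi$ is
\[
Y_I=A_I\Big/\sum_{U\supsetneq I}A_U .
\]
Let $\Des(u)=\{\beta\in\Pi\mid u\beta<0\}$, and let $V_I$ be the span of the $ua_I$ with $\Des(u)=I$.
The elements $ua_U$ with $\Des(u)\supset U$ form a basis of $A_U$, and both $ua_U$ and $ua_{\Des(u)}$ equal $u$ plus shorter terms.
By triangularity,
\begin{equation}\label{eq:basis}
A_U=\bigoplus_{I\supset U}V_I\quad\text{as abelian groups}.
\end{equation}
Hence $Y_I\cong V_I$ is free abelian, with character $\sum_{U\supset I}(-1)^{|U\setminus I|}\Ind_{W'_U}^{W'}\det$.
By \cite[Theorem~2]{Solomon}, this character is also
\begin{equation}\label{eq:Solomon}
\sum_{T\subset I}(-1)^{|I\setminus T|}\,\Ind_{W'_{\Pi\setminus T}}^{W'}1 .
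\end{equation}
For a symmetric group, $Y_I\otimes\Q$ is the Foulkes representation with descent set $I$.

\begin{thm}\label{thm:Weyl}
Let $R$ be any type.
\begin{enumerate}
\item The groups $\widetilde H_*(K_\chi)$, $\chi\in Q/2Q$, are free abelian, and the torsion of $H_*(X^\R_R)$ is killed by $2$.
\item There is an isomorphism of $\Q W$-modules
\[
H_r(X^\R_R;\Q)\cong\bigoplus_{\lambda\in\Omega}\ \bigoplus_{I\in\cI_r(\lambda)}\Ind_{W(\lambda)}^W Y_I\otimes\Q,
\]
where $Y_I$ is the Solomon module of $W(\lambda)$.
More precisely, $H_r(X^\R_R)/\tors$ has a filtration by $\Z W$-submodules whose quotients are the modules $\Ind_{W(\lambda)}^WY_I$ in this sum.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:general}(1) and \eqref{eq:pair},
\[
\overline{H_r(X)}\cong\bigoplus_{\lambda\in\Omega}\Ind_{W(\lambda)}^WH_r(P,P_\lambda).
\]
So it suffices to show that $H_r(P,P_\lambda)$ has a $W(\lambda)$-stable filtration with quotients $Y_I$, $I\in\cI_r(\lambda)$.
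Fix $\lambda$ and write $W'=W(\lambda)$, $\Pi=\Pi(\lambda)$.

An orientation of $F$ is a co-orientation of $\sigma_F$.
Thus the cellular chain group $C_r(P,P_\lambda)$ is generated by the co-oriented cones of codimension $r$ of the arrangement of $\Phi$ which lie in $Z_\lambda$. We call these the \emph{fine} cones.
The boundary of a cone is the signed sum of the adjacent cones in $Z_\lambda$ of one dimension more.
By Lemma~\ref{lem:key}(2), the $W'$-invariant set $Z_\lambda$ is also the union of the \emph{coarse} cones $uC_U$ with $u\in W'$ and $U\in\cU$. Here
\[
C_U=\{x\mid(\beta,x)=0\text{ for }\beta\in U,\ (\beta,x)>0\text{ for }\beta\in\Pi\setminus U\},
\]
and $\cU$ is the family of subsets of $\Pi$ that contain a member of $\cJ(\lambda)$.
Let $C'_*$ be the complex formed in the same way from the coarse cones.
Once $\R^n$ is oriented, $C_r(P,P_\lambda)$ and $C'_r$ are the reduced cochain groups of degree $n-r$ for two cell structures on the one-point compactification of $Z_\lambda$, and the first structure subdivides the second.
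We obtain a $W'$-equivariant quasi-isomorphism
\begin{equation}\label{eq:q}
q\colon C_*(P,P_\lambda)\to C'_* .
\end{equation}
It sends a fine cone to the coarse cone containing it if they have the same dimension, and to $0$ otherwise.

We decompose $C'_*$ by descent sets, following the method of \cite{Davis,DDJO}.
The stabilizer $W'_U$ of $C_U$ acts on its co-orientation by $\det$.
Hence, after ordering $\Pi$, the rule $uC_U\mapsto ua_U$ identifies $C'_r$ with $\bigoplus_{U\in\cU,\,|U|=r}A_U$.
The boundary becomes the alternating sum of the inclusions $A_U\subset A_{U\setminus\beta}$ with $U\setminus\beta\in\cU$.
By \eqref{eq:basis},
\begin{equation}\label{eq:decomp}
C'_*=\bigoplus_{I\subset\Pi}V_I\otimes L_I
\end{equation}
as a complex of abelian groups.
Here $L_I$ has one generator $[U]$ of degree $|U|$ for each $U\in\cU$ with $U\subset I$. Its boundary is the simplicial one, with the terms outside $\cU$ omitted.
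The part of \eqref{eq:decomp} with $|I|\ge k$ is $W'$-stable, since its component in $A_U$ is the sum of the $A_I$ with $I\supset U$ and $|I|\ge k$.
The quotients of this filtration are the complexes of $W'$-modules $\bigoplus_{|I|=k}Y_I\otimes L_I$.
As the filtration splits over $\Z$, the module $H_r(C')$ has a filtration with quotients $Y_I\otimes H_r(L_I)$.

It remains to compute $H_*(L_I)$.
Let $L(J,I)$ be the analogous complex on the sets $U$ with $J\subset U\subset I$.
It is acyclic unless $I=J$, in which case it is $\Z$ in degree $|J|$.
If $\cJ(\lambda)=\{J_1\}$, then $L_I=L(J_1,I)$ and we are done.
Otherwise there is an exact sequence
\[
0\to L_I\to L(J_1,I)\oplus L(J_2,I)\to L(J_1\cup J_2,I)\to0 .
\]
The sets $J_1$, $J_2$, $J_1\cup J_2$ are distinct by \eqref{eq:two}.
So $H_*(L_I)$ vanishes unless $I$ is one of them, and it is then $\Z$ in degree $|J_1|$, $|J_2|$ and $|J_1\cup J_2|-1=|J_2|$ respectively.
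\end{proof}

\begin{rem}
The first two rows of Table~\ref{tab:classical} recover the induced representations found in \cite{CCK} for types $A$ and $B$.
These are the only types in which $J_2$ never occurs.
When it does occur, let $J_1\setminus J_2=\{\gamma\}$. By \eqref{eq:Solomon}, two of the summands combine over $\Q$:
\begin{equation}\label{eq:combine}
Y_{J_2}\oplus Y_{J_1\cup J_2}\cong\Ind_{W'_{\Pi\setminus\gamma}}^{W'}Y_{J_2},
\end{equation}
where the last $Y_{J_2}$ is the Solomon module of $W'_{\Pi\setminus\gamma}$.
\end{rem}

\subsection{Computation of integral homology}\label{subsec:groups}
In Table~\ref{tab:exceptional}, $d_1$ is the rank of $Y_{J_1}$ and $d_2$ is the dimension of \eqref{eq:combine}. Both are computed from \eqref{eq:Solomon}.
For example, the module $Y_{\{2,5,7\}}$ of $W_{E_7}$ has rank
\[
60480-(20160+4032+12096)+(576+4032+56)-1=28855 .
\]

\begin{prop}
In every type, $H_r(X^\R_R)\cong\Z^{b_r}\oplus\Z_2^{t_r}$. Here $b_r$ is given by Theorem~\ref{thm:Weyl}(2), and $t_r=\sum_{i\le r}(-1)^{r-i}(h_i-b_i)$ for the $h$-vector $(h_i)$ of $K$.
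For $E_7$ and $E_8$ we have $H_0=\Z$, and the other nonzero values are as follows.
{\small
\[
\begin{array}{c|rrrrrrr}
r&1&2&3&4&5&6&7\\ \hline
b_r(E_7)&63&8127&131041&122976&&&\\
t_r(E_7)&17572&284270&708604&292335&17634&1&\\ \hline
b_r(E_8)&120&103815&6925200&23932800&&&\\
t_r(E_8)&881632&27350901&134746723&141568227&27454597&881751&1
\end{array}
\]}
\end{prop}
\begin{proof}
By \eqref{eq:DJ}, Theorem~\ref{thm:Weyl}(1) and the universal coefficient theorem, $h_r=b_r+t_r+t_{r-1}$.
The $h$-vectors of $E_7$ and $E_8$ are listed in \cite[\S3.1]{CCK}.
\end{proof}

The numbers $d_1$, $d_2$ and $b_r$ agree with the machine computations of \cite{CCK,CYY}.

\begin{ex}
By \eqref{eq:combine}, $H_3(X^\R_{E_8};\Q)$ is induced from the module $Y_{\{2,5,7\}}$ of $W_{E_7}$.
Likewise $H_4(X^\R_{E_8};\Q)$ is induced from the Foulkes representation with descent set $\{1,3,5,7\}$ of the group $\Sym_8$ generated by the reflections in $\alpha_3,\dots,\alpha_8,\alpha_0$.
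The dimensions are $240\cdot28855$ and $17280\cdot1385$.
\end{ex}

\subsection{Type $C_n$ representation}
In this subsection and the next, modules are over $\Q$.
Let $W_n$ be the group of signed permutations, and let $\eta$ be the product of the signs, whose kernel is $W_{D_n}$.
Write $\circ$ for induction of an outer tensor product from $W_a\times W_b$ to $W_{a+b}$.
The irreducible $W_n$-modules are $S^{(\mu,\nu)}=(\eta\otimes S^\mu)\circ S^\nu$, where $S^\mu,S^\nu$ are Specht modules and $|\mu|+|\nu|=n$.
Their products under $\circ$ are given by the Littlewood--Richardson rule in each component \cite[\S6.1]{GP}.

A \emph{double standard tableau} $(T_1,T_2)$ of shape $(\mu,\nu)$ is a filling of the two diagrams by $1,\dots,|\mu|+|\nu|$ which increases along rows and columns.
If $j$ lies in row $a$ and column $b$ of $T_i$, put $\kappa(j)=2(b-a)+i$.
Call $j$ a \emph{diagonal descent} if $\kappa(j+1)<\kappa(j)$.
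This order on the boxes is borrowed from the theory of domino tableaux \cite{SW}.
For $k\ge1$ define
\[
\cF_k=\Ind_{\Sym_{2k}}^{W_{2k}}Y_{\{1,3,\dots,2k-1\}},\qquad \cD_k=\Ind_{W_{D_{2k}}}^{W_{2k}}Y_{O_k},
\]
where $D_{2k}$ has the base $\alpha_0=-e_1-e_2,\alpha_1,\dots,\alpha_{2k-1}$. Put $\cF_0=\Q$ and $\cF_{-1}=0$.
Changing the sign of $e_1$ exchanges $\alpha_0$ and $\alpha_1$, so $O_k$ may be replaced by $O'_k$ in the definition of $\cD_k$.

\begin{lem}\label{lem:tableaux}
The multiplicity of $S^{(\mu,\nu)}$ in $\cF_k$ is the number of double standard tableaux of shape $(\mu,\nu)$ with diagonal descent set $\{1,3,\dots,2k-1\}$.
Its multiplicity in $\cD_k$ is the number of those with diagonal descent set $\{3,5,\dots,2k-1\}$ in which $1$ and $2$ lie in different tableaux.
\end{lem}
\begin{proof}
Put $\cP_a=\Ind_{\Sym_a}^{W_a}1=\bigoplus_{p+q=a}S^{((p),(q))}$.
Let $T\subset[2k-1]$ cut $[2k]$ into blocks of sizes $a_1,\dots,a_l$.
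By the Pieri rule, the multiplicity of $S^{(\mu,\nu)}$ in $\cP_{a_1}\circ\dots\circ\cP_{a_l}$ counts the ways to build $(\mu,\nu)$ from successive pairs of horizontal strips of total sizes $a_1,\dots,a_l$.
Numbering each pair of strips by increasing $\kappa$ gives a bijection onto the double standard tableaux whose diagonal descents lie in $T$.
Now \eqref{eq:Solomon} and inclusion--exclusion give the first claim.

For the second, apply \eqref{eq:Solomon} to $\{0\}\cup\{3,5,\dots,2k-1\}$, and pair the terms $T\cup\{0\}$ and $T$ for each $T\subset\{3,5,\dots,2k-1\}$.
After induction to $W_{2k}$, the first is $\cP_{a_1}\circ\dots\circ\cP_{a_l}$, with $a_1\ge2$.
The second is obtained by replacing $\cP_{a_1}$ with $\Ind_{W_{D_{a_1}}}^{W_{a_1}}1=S^{((a_1),\emptyset)}\oplus S^{(\emptyset,(a_1))}$.
Their difference counts the tableaux with diagonal descents in $T$ whose first block meets both $T_1$ and $T_2$.
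On that block, $\kappa$ takes the values $1,3,\dots$ in $T_1$ and $2,4,\dots$ in $T_2$.
So the condition says that $1$ and $2$ lie in different tableaux. It does not depend on $T$, and inclusion--exclusion applies again.
\end{proof}

\begin{cor}\label{cor:C}
For $r\ge1$ and $m=n-2r+2$,
\[
H_r(X^\R_{C_n};\Q)\cong\big(\cD_r\circ S^{(\emptyset,(n-2r))}\big)\oplus\bigoplus_{j=1}^m\cF_{r-1}\circ S^{((j),(m-j))},
\]
where the first summand is absent if $2r>n$.
\end{cor}
\begin{proof}
Solomon modules of a product of Weyl groups are outer tensor products.
So the set $J_1$ for $\lambda=\epsilon_{2r}$ gives the first summand.
By \eqref{eq:combine}, the sets $J_2$ and $J_1\cup J_2$ for $\lambda=\epsilon_{2r-2}$ give $\cF_{r-1}\circ Y_{\{n\}}$. When $r=1$, this term comes from $\lambda=2e_1$ instead.
By \eqref{eq:Solomon}, the $W_m$-module $Y_{\{n\}}$ is $\cP_m$ with its trivial summand removed.
\end{proof}

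\begin{ex}
Lemma~\ref{lem:tableaux} gives
\[
\cD_2=S^{((2,1),(1))}\oplus S^{((1),(2,1))}\oplus S^{((2),(1,1))}\oplus S^{((1,1),(2))}\oplus S^{((2),(2))},
\]
of dimension $34$. Hence $\dim H_2(X^\R_{C_4};\Q)=34+6\cdot4\cdot3=106$, in agreement with \cite{CKP}.
\end{ex}

\subsection{Type $D_n$ representation}
The same two families of modules describe type $D_n$.

\begin{cor}
For $r\ge1$ and $m=n-2r+4$, the module $H_r(X^\R_{D_n};\Q)$ is the restriction to $W_{D_n}$ of
\[
\big(\cD_r\circ S^{(\emptyset,(n-2r))}\big)\oplus\bigoplus_{j=2}^m\cF_{r-2}\circ S^{((j-1,1),(m-j))},
\]
where the first summand is absent if $2r>n$.
\end{cor}
\begin{proof}
Let $m\ge2$. By \eqref{eq:Solomon} and Mackey's formula, the module $Y_{\{n-1,n\}}$ of $W_{D_m}$ is the restriction of
\[
S^{((1),\emptyset)}\circ\cP_{m-1}-\cP_m+S^{(\emptyset,(m))}=\sum_{j=2}^mS^{((j-1,1),(m-j))}.
\]
For $0<2k<n$, Mackey's formula also shows that inducing from $W_{D_{2k}}\times W_{n-2k}$ to $W_n$ and restricting to $W_{D_n}$ is the same as restricting to $W_{D_{2k}}\times W_{D_{n-2k}}$ and inducing to $W_{D_n}$.
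As in Corollary~\ref{cor:C}, the first summand therefore comes from $\lambda=\epsilon_{2r}$ when $2r<n$.
The remaining ones come from $\lambda=\epsilon_{2r-4}$, or from $\lambda=2e_1$ when $r=2$.
When $2r=n$, the last two rows of Table~\ref{tab:classical} give $Y_{O_r}$ and its conjugate under a sign change, and their sum is the restriction of $\cD_r$.
\end{proof}

\section{Cohomology rings associated to Weyl chambers}\label{sec:ring}
In this section we represent the homology of $X=X^\R_R$ by tori, and then use the tori to compute cup products.

A face $c$ of $P$ is a \emph{cube} if $\Phi_c=\{\pm\beta_1,\dots,\pm\beta_r\}$ with mutually orthogonal $\beta_i$, where $r=\dim c\ge0$.
Its \emph{weight} is $\chi_c=\beta_1+\dots+\beta_r\in Q/2Q$.
A cube carries its weight and none of its facets does, so it is a cycle of $(P,P_{\chi_c})$.
The preimage $X_c\subset X$ of $c$ is a product of $r$ circles, each made of two copies of an edge.
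An orientation of $c$ gives it the fundamental cycle
\begin{equation}\label{eq:torus}
[X_c]=\sum_{g\in\mathrm{Hom}(\Z\Phi_c,\{\pm1\})}g(\chi_c)\,gc .
\end{equation}
For an oriented face $F$ and $\chi\in Q/2Q$, let $\rho(F,\chi)$ be the sum of those facets of $F$ that are cubes of weight $\chi$, each with the boundary orientation.

\begin{dfn}
Let $f$ be an integer-valued function on the oriented $r$-dimensional cubes which changes sign with the orientation, extended linearly.
It is \emph{balanced} if $f(\rho(F,\chi))=0$ for all $\chi$ and all $(r+1)$-dimensional faces $F$ such that $\Phi_F$ has no component of type $C_3$ or $D_4$.
Let $\cA^r$ be the $\Z W$-module of balanced functions.
\end{dfn}

These functions are analogous to the Minkowski weights of \cite{FS}.
For $f\in\cA^k$ and $f'\in\cA^l$ we set
\begin{equation}\label{eq:shuffle}
(ff')(c)=\sum_{I\subset[k+l],\ |I|=k}\mathrm{sgn}(I,I^c)\,f(c_I)\,f'(c_{I^c}).
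\end{equation}
Here $c$ is oriented by numbering the edges that leave one of its vertices, $c_I$ is the oriented face spanned by the edges in $I$, and the sign is that of the shuffle.

Call a pair $(F,\chi)$ \emph{admissible} if $F$ carries $\chi$ and no face of codimension at least $2$ in $F$ does.

\begin{lem}\label{lem:cubes}
\begin{enumerate}
\item The minimal faces carrying $\chi$ are the cubes of weight $\chi$. In particular, $\rho(F,\chi)=\partial F$ in $C_*(P,P_\chi)$ if $(F,\chi)$ is admissible.
\item Suppose that $\rho(F,\chi)\neq0$. Then $(F,\chi)$ is admissible if and only if $\Phi_F$ has no component of type $C_3$ or $D_4$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have seen that cubes of weight $\chi$ are minimal. Conversely, let $F$ be minimal. We may assume that $\chi$ is the class of some $\lambda\in\Omega$.
The set $J$ of Lemma~\ref{lem:key}(1) is a base for some face of $F$, and that face carries $\chi$. So $J$ is a base of $\Phi_F$.
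A connected Dynkin diagram with at least two nodes has an end node $\beta$ whose neighbour $\gamma$ satisfies $(\gamma,\beta^\vee)=-1$.
For such a node in $J$, the number $(\lambda,\beta^\vee)$ would be odd, whereas $J\subset\Phi(\lambda)$. Hence the roots in $J$ are mutually orthogonal.

(2) There is a base $J\cup\{\gamma\}$ of $\Phi_F$ in which $J$ is orthogonal and has sum $\chi$.
The least dimension of a face of $F$ carrying $\chi$ is the least size of the support, in this base, of a conjugate of $\chi$ under the Weyl group of $\Phi_F$.
We must decide whether this is $|J|$, and only the component of $\gamma$ matters.
That component is a star with centre $\gamma$ and $d\le3$ further nodes. Let $\chi'$ be the sum of these $d$ nodes.
If $d\le1$, the support of $\chi'$ cannot shrink.
In types $A_3$ and $B_3$, the class of $\chi'$ is invariant under the Weyl group of the component.
In the remaining types $C_3$ and $D_4$, the vector $\chi'+2\gamma$ is a root, so the support can be reduced to one element.
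\end{proof}

\begin{thm}\label{thm:ring}
Let $R$ be any type and $X=X^\R_R$.
\begin{enumerate}
\item The group $H_r(X)/\tors$ is generated by the classes $[X_c]$ of the $r$-dimensional cubes. The relations are generated by the $\rho(F,\chi)$, where $\dim F=r+1$ and $\Phi_F$ has no component of type $C_3$ or $D_4$.
\item Evaluation on the tori is a $W$-equivariant ring isomorphism $H^*(X)/\tors\cong\cA^*$, for the product \eqref{eq:shuffle}.
\item Evaluation and reduction modulo $2$ give a $W$-equivariant isomorphism of graded rings
\[
H^*(X)\cong\big\{(f,u)\in\cA^*\times\Z_2[K]/\Theta\ \big|\ \Sq^1u=0,\ \ f(c)\equiv\langle u,[X_c]\rangle\ (\mathrm{mod}\ 2)\text{ for all cubes }c\big\}.
\]
\end{enumerate}
\end{thm}

The pairing in (3) is computed in the face ring. It is the product of $u$ with the variables of the facets containing $c$, taken in $(\Z_2[K]/\Theta)^n=\Z_2$.

\begin{proof}
(1) By \eqref{eq:torus}, $p_\chi[X_c]$ is $2^r[c]$ for $\chi=\chi_c$ and is $0$ for all other $\chi$.
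The groups $H_r(P,P_\chi)$ are free by Theorem~\ref{thm:Weyl}, so \eqref{eq:p} shows that the isomorphism
\[
\pi\colon H_r(X)/\tors\to\bigoplus_\chi H_r(P,P_\chi)
\]
sends $[X_c]$ to $[c]$.
By Lemma~\ref{lem:cubes}, it suffices to prove the following for each $\lambda\in\Omega$: the cubes of weight $\lambda$ generate $H_r(P,P_\lambda)$, and the relations among them are generated by the $\partial F$ with $(F,\lambda)$ admissible.
We use the notation of the proof of Theorem~\ref{thm:Weyl}.

Call $U\in\cU$ admissible if every $J\in\cJ(\lambda)$ contained in $U$ has $|J|=|U|-1$.
We claim that $H_*(L_I)$ is generated by the cycles $[J]$ with $J\in\cJ(\lambda)$ and $J\subset I$, subject only to the relations $\partial[U]$ with $U\subset I$ admissible.
If some $\beta\in I$ lies in no member of $\cJ(\lambda)$, then $H_*(L_I)=0$, and the admissible set $J\cup\beta$ kills $[J]$.
Suppose that there is no such $\beta$. The claim is then trivial if $\cJ(\lambda)=\{J_1\}$. Otherwise $I\subset J_1\cup J_2$, and the claim follows from three observations.
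\begin{itemize}
\item If $I=J_1$, then $L_I=\Z[J_1]$.
\item If $I\supsetneq J_1$, take $\beta\in I\setminus J_1$. The set $J_1\cup\beta$ is admissible by \eqref{eq:two}. Its boundary is $\pm[J_1]$ or $\pm[J_1]\pm[J_2]$, which eliminates $[J_1]$.
\item If $I\supset J_2$, then $I$ is $J_2$ or $J_1\cup J_2$. The quotient of $L_I$ by $\Z[J_2]$ is the acyclic complex $L(J_1,I)$, so $[J_2]$ freely generates the homology.
\end{itemize}
By \eqref{eq:decomp}, it follows that $H_r(C')$ is generated by the cones $uC_J$ with $J\in\cJ(\lambda)$ and $|J|=r$, subject only to the relations $\partial(uC_U)$ with $U$ admissible of size $r+1$.

We lift this presentation along the map $q$ of \eqref{eq:q}.
The cones $uC_J$ with $J\in\cJ(\lambda)$ are the maximal coarse cones, so they are open in $Z_\lambda$.
The fine cones of full dimension in them are the maximal fine cones. By Lemma~\ref{lem:cubes}(1), these are the normal cones of the cubes of weight $\lambda$.
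Thus $q$ maps the span of these cubes onto the span of the $uC_J$.
Since $uC_J$ is convex, the kernel of this map is generated by the differences of two equally co-oriented fine cones which share a wall $\sigma_F\subset uC_J$.
No other cone of $Z_\lambda$ has $\sigma_F$ in its boundary. So $(F,\lambda)$ is admissible and the difference is $\pm\partial F$.
Finally, let $U$ be admissible of size $r+1$, and choose a fine cone $\sigma_F\subset uC_U$ of the same dimension.
Near $uC_U$ the set $Z_\lambda$ has codimension $r$. So $(F,\lambda)$ is admissible, and $q(\partial F)=\pm\partial(uC_U)$. This proves (1).

(2) As $H^r(X)/\tors=\mathrm{Hom}(H_r(X),\Z)$, part (1) gives the isomorphism of $\Z W$-modules.
The cohomology of $X_c$ is the exterior algebra on the classes dual to its circles, and the $X_{c_I}$ are its coordinate subtori.
Restricting a cup product to $X_c$ therefore gives \eqref{eq:shuffle}.

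(3) This is a standard consequence of the torsion being killed by $2$; compare the case of $\overline{M}_{0,n}(\R)$ in \cite{EHKR}.
The map is an equivariant ring homomorphism into the stated subring.
If a torsion class equals $2b$, then $b$ is torsion and $2b=0$.
So reduction modulo $2$ is injective on torsion, and the map is injective by (2).
Now let $(f,u)$ satisfy the two conditions.
The torsion class $\bock u$ reduces to $\Sq^1u=0$, so it vanishes, and $u$ is the reduction of an integral class $a$.
Let $f_a\in\cA^*$ be its image. Then $f-f_a$ takes even values, and half of it is again balanced, hence equal to $f_b$ for some class $b$.
The class $a+2b$ maps to $(f,u)$.
\end{proof}

\begin{ex}
The permutohedra of types $B_3$ and $C_3$ each have twelve squares.
They satisfy one relation in type $B_3$ and none in type $C_3$, so $H_2$ has rank $11$ and $12$ respectively.
In type $D_4$, the $24$ three-dimensional cubes form a basis of $H_3/\tors$.
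\end{ex}

\begin{rem}
In type $A$, a component $A_3$ of $\Phi_F$ gives a relation among six cubes.
These correspond to the Garnir relations in the rational presentation of Choi and Yoon \cite{CY}, whose product formula is also a signed sum of shuffles.
\end{rem}

\end{document}
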